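\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\tp}[1]{{}^t #1}
\DeclareMathOperator{\Mass}{Mass}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\title{The mass of odd unimodular lattices by counting signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{\bf Introduction}

The mass of a genus of quadratic lattices has been studied since Smith and
Minkowski, and Siegel \cite{Si} expressed it, for definite and indefinite forms
alike, as a product of local densities. In adelic language, his theorem says that
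the special orthogonal group $G$ has Tamagawa number $\tau(G)=2$. It leaves the
densities to be evaluated. For an odd unimodular lattice over $\Z$, those at odd
primes are given by orders of finite classical groups, and the difficulty in
finding an explicit formula lies at the prime $2$.
\vskip 5pt

Belolipetsky and Gan \cite{BG} gave such a formula in every signature. They compare
the $2$-adic stabilizer of the lattice with that of its even sublattice, treating
separately odd rank and three cases of even rank, and then use Bruhat-Tits theory
and the tables of \cite{GHY}. The density at $2$ can also be extracted from the
general formula of Conway-Sloane \cite{CS1}, which Cho \cite{C} proved by constructing
smooth group schemes; see \cite{CLL} for arbitrary dyadic fields. The most elementary
treatment known to us, and the closest to ours, is that of Ratcliffe-Tschantz
\cite{RT1,RT2} for Lorentzian forms. They count the orthogonal group modulo $8$. To
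do so, they find the order of the image modulo $2$ of the group modulo $4$, find
generators for this image, lift the generators modulo $8$, and count the kernel of
reduction.
\vskip 5pt

We give here a shorter proof of the formulas of \cite{BG}, which needs no
information on the structure of the $2$-adic stabilizer. We measure the orbit
instead. A random symmetric matrix over $\Z_2$ which is congruent to the identity
modulo $2$ is diagonalized by the Gram-Schmidt process, and up to squares its
diagonal entries are independent and uniform in $\{\pm1,\pm5\}$. It is equivalent to
the standard form of signature $(r,s)$ exactly when the number of fives is even and
the number of minus signs is congruent to $s$ modulo $4$. So one binomial sum
accounts for all ranks and signatures.
\vskip 5pt

Two classical results are quoted: the value of $\tau(G)$, which is also an input of
\cite{BG} and appears as a factor in the formulas there, and the orders of the
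orthogonal groups over $\F_p$ for odd $p$. We obtain a single formula for the mass in
Theorem \ref{T:uniform}. The main results \cite[Theorems 6.2 and 6.3]{BG} follow from
it as Theorems \ref{T:odd} and \ref{T:even}.
\vskip 10pt

\section{\bf Basic Notions}

Fix $r,s\geq 0$ with $d=r+s\geq 3$, and put $n=[d/2]$. Write $I_{a,b}$ for the
diagonal matrix with $a$ entries $1$ followed by $b$ entries $-1$, and set
$S=I_{r,s}$. Let $L=L_{r,s}$ be the lattice $\Z^d$ with the quadratic form
$\tp{x}Sx$. Its genus consists of all odd unimodular lattices of signature $(r,s)$
(cf.\ \cite[Ch.~15]{CS2}).
\vskip 5pt

For a commutative ring $R$, put
\[ O(S,R)=\{g\in GL_d(R): \tp{g}Sg=S\}. \]
Let $G=SO(S)$, an algebraic group over $\Q$, and let
$K_p=G(\Q_p)\cap GL_d(\Z_p)$. This has index $2$ in $O(S,\Z_p)$, since the latter
contains $\diag(-1,1,\dots,1)$.
\vskip 5pt

As in \cite{BG} and \cite{Gr}, the measure on $G(\R)$ is transferred from the compact
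form. That is, $\mu_{cpt}=|\psi^*\omega_c|$, where $\omega_c$ is an invariant form of
top degree giving the compact group $SO(d)$ volume $1$, and $\psi:G\to SO(d)$ is any
isomorphism over $\mathbb{C}$. Let $\mu_p$ be the Haar measure on $G(\Q_p)$ with
$\mu_p(K_p)=1$, and let $\A$ be the ring of adeles of $\Q$.
\vskip 5pt

\noindent{\bf Definition:} $\Mass(L)$ is the volume of $G(\Q)\backslash G(\A)$ for the
measure $\mu_{cpt}\times\prod_p\mu_p$.
\vskip 5pt

We use Lebesgue measure on $\R$ and give $\Z_p$ volume $1$. A rational differential form
$\omega$ of top degree then defines a measure $|\omega|_v$ at each place $v$. We also put
\[ N_p=p^{-d(d-1)/2}\cdot\#O(S,\F_p). \]
When $d$ is even, let $\chi$ be the primitive Dirichlet character attached to the
discriminant $(-1)^n\det S=(-1)^{(r-s)/2}$, and let $d_\chi$ be its conductor. Thus
$\chi$ is trivial and $d_\chi=1$ if $r-s\equiv 0\pmod 4$; otherwise $\chi$ is the
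non-trivial character modulo $4$ and $d_\chi=4$. The two results we quote are the
following.
\vskip 5pt

\begin{itemize}
\item[(A)] (\cite[Ch.~IV]{W}) If $\omega$ is a non-zero left invariant form of top
degree on $G$, defined over $\Q$, then $\prod_v|\omega|_v$ is a Haar measure on
$G(\A)$, for which $G(\Q)\backslash G(\A)$ has volume $\tau(G)=2$.
\vskip 5pt

\item[(B)] (\cite[Ch.~III, \S6]{A}) If $p$ is odd, then
\[ N_p=2\prod_{1\leq k<d/2}(1-p^{-2k})\cdot
\begin{cases} 1, &\text{if $d=2n+1$;}\\ 1-\chi(p)p^{-n}, &\text{if $d=2n$.}\end{cases} \]
\end{itemize}
\vskip 5pt

Finally, we recall the Gram-Schmidt coordinates on the space $\Sym$ of symmetric
$d\times d$ matrices. Let $D=\diag(a_1,\dots,a_d)$, and let $u$ be upper triangular with
ones on the diagonal. The equation $T=\tp{u}Du$ reads
\begin{equation}\label{E:GS}
T_{jj}=a_j+\sum_{l<j}a_lu_{lj}^2,\qquad
T_{jk}=a_ju_{jk}+\sum_{l<j}a_lu_{lj}u_{lk}\quad (j<k).
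\end{equation}
The sums involve only the rows before the $j$-th. Hence the system can be solved row
by row as long as the $a_j$ are invertible, and its Jacobian matrix is triangular.
For $dT=\prod_{j\leq k}dT_{jk}$, this gives
\begin{equation}\label{E:jac}
dT=\prod_j a_j^{d-j}\,da_j\cdot\prod_{j<k}du_{jk}.
\end{equation}
\vskip 10pt

\section{\bf A Mass Formula}

In this section we express the mass through the sizes of local orbits. For
$T,T'\in\Sym(\Z_p)$, write $T\cong T'$ if $T=\tp{g}T'g$ for some $g\in GL_d(\Z_p)$.
\vskip 5pt

\noindent{\bf Definition:} $P_p$ is the probability that $T\cong S$, when $T$ is chosen
uniformly at random in $X_p=S+p\Sym(\Z_p)$.

\begin{Prop}\label{P:mass}
We have
\[ \Mass(L)=\tau(G)\cdot 2\prod_{j=1}^d\frac{\Gamma(j/2)}{\pi^{j/2}}\cdot
\prod_p\frac{2P_p}{N_p}. \]
\end{Prop}

\begin{proof}
Consider the map $\phi:GL_d\to\Sym$ given by $\phi(g)=\tp{g}Sg$. Its derivative at $g$
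sends $Y$ to the sum of $\tp{g}SY$ and its transpose, and so is surjective in
characteristic $0$. Each fiber therefore carries the quotient form $dg/dT$, where
$dg=\prod dg_{jk}$, and an integral over $GL_d(\Q_v)$ may be taken first along the
fibers and then over $T$.

Let $\omega$ be this form on the fiber $O(S)=\phi^{-1}(S)$. Left multiplication by
$h\in O(S)$ preserves $\phi$ and multiplies $dg$ by $(\det h)^d=\pm1$. So $\omega$ is
left invariant on $G$, and $|\omega|_v$ is a Haar measure on $O(S,\Q_v)$. Right
multiplication by $h\in GL_d(\Q_v)$ carries $O(S,\Q_v)$ onto the fiber over $\phi(h)$.
It multiplies $dg$ by $(\det h)^d$, and it covers the map $T\mapsto\tp{h}Th$, which
multiplies $dT$ by $(\det h)^{d+1}$. Hence it multiplies volumes in the fiber by
$|\det h|_v^{-1}$.

Write $|\omega|_p=c_p\mu_p$ on $G(\Q_p)$ and $|\omega|_\infty=c_\infty\mu_{cpt}$ on $G(\R)$.
By (A),
\[ \Mass(L)=\tau(G)\cdot c_\infty^{-1}\prod_pc_p^{-1}, \]
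and it remains to find these constants.
\vskip 5pt

Let $p$ be any prime, and let $H$ be the inverse image of $O(S,\F_p)$ in $GL_d(\Z_p)$.
Its image $\phi(H)=\{T\in X_p:T\cong S\}$ is open, of volume $p^{-d(d+1)/2}P_p$.
For $h\in H$, the fiber over $\phi(h)$ meets $H$ in $O(S,\Z_p)h$, which has volume $2c_p$.
The volume of $H$ is thus
\[ p^{-d^2}\cdot\#O(S,\F_p)=2c_p\cdot p^{-d(d+1)/2}P_p, \]
so that $c_p^{-1}=2P_p/N_p$.
\vskip 5pt

At the real place, choose a complex diagonal matrix $b$ with $b^2=S$, and put
$\psi(g)=bgb^{-1}$. Then $\tp{\psi(g)}\psi(g)=b^{-1}\phi(g)b^{-1}$, so $\psi$ maps $G$
isomorphically to $SO(d)$ over $\mathbb{C}$. Moreover, $\psi$ preserves $dg$, while
$T\mapsto b^{-1}Tb^{-1}$ multiplies $dT$ by a fourth root of unity. Hence
$|\omega|_\infty=|\psi^*\omega_0|$, where $\omega_0$ is the form $\omega$ for the
signature $(d,0)$. It follows that $2c_\infty$ is the volume of $O(d)$ for $|\omega_0|$.
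Integrating a Gaussian along the fibers of $g\mapsto\tp{g}g$, and using \eqref{E:GS}
and \eqref{E:jac}, we get
\begin{align*}
1&=\int_{GL_d(\R)}e^{-\pi\tr(\tp{g}g)}\,dg
 =2c_\infty\int_{T>0}e^{-\pi\tr T}(\det T)^{-1/2}\,dT\\
&=2c_\infty\prod_{j=1}^d\int_0^\infty e^{-\pi a}a^{d-j-1/2}
 \Big(\int_\R e^{-\pi ax^2}dx\Big)^{d-j}da
 =2c_\infty\prod_{j=1}^d\frac{\Gamma(j/2)}{\pi^{j/2}}.\qedhere
\end{align*}
\end{proof}

\noindent{\bf Remarks:} The ingredients of this proof are classical. The measure $dg/dT$
and the value of $c_\infty$ are found in Siegel's work, and the step at $p$ is the
orbit-stabilizer relation. For odd $p$, Kovaleva \cite{K} uses that relation in the
opposite direction, to deduce the probability of a class from its stabilizer.
\vskip 10pt

\section{\bf Local Orbits of Unimodular Lattices}

We now compute $P_p$ for every $p$, and then the one number $N_2$ which is not
covered by (B). The first step is a reduction to diagonal matrices.

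\begin{Lem}\label{L:diag}
$P_p$ is the probability that $\diag(a_1,\dots,a_d)\cong S$, when the $a_j$ are
independent and uniform in $S_{jj}+p\Z_p$. In particular, $P_p=1$ if $p$ is odd.
\end{Lem}

\begin{proof}
Solving \eqref{E:GS} row by row gives a bijection between $X_p$ and the set of pairs
$(D,u)$ with $a_j\in S_{jj}+p\Z_p$ and $u_{jk}\in p\Z_p$ for $j<k$. The $a_j$ are units,
so the bijection preserves measure by \eqref{E:jac}. Since $\tp{u}Du\cong D$, the first
claim follows. If $p$ is odd, then $a_j/S_{jj}\in1+p\Z_p$ is the square of a unit,
and so $D\cong S$.
\end{proof}

Assume from now on that $p=2$. Then the $a_j$ are uniform in $\Z_2^\times$. A unit of
$\Z_2$ is a square if and only if it is $1$ modulo $8$, so we may replace each $a_j$ by
the element of $\{\pm1,\pm5\}$ congruent to it modulo $8$. The $d$ signs and the $d$
choices between $1$ and $5$ are then independent fair coin tosses.

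\begin{Lem}\label{L:signs}
Let $D$ be a $d\times d$ diagonal matrix with diagonal entries in $\{\pm1,\pm5\}$, of which $\nu$ are
negative and $f$ are equal to $\pm5$. Then $D\cong S$ over $\Z_2$ if and only if $f$ is
even and $\nu\equiv s\pmod 4$.
\end{Lem}

\begin{proof}
If $f$ is odd, then $\det D/\det S\equiv\pm5\pmod 8$ is not a square, so $D\not\cong S$.
Suppose that $f$ is even. The substitutions in
\begin{align*}
(2x+y)^2+(x-2y)^2&=5(x^2+y^2),\\
(3x+2y)^2-(2x+3y)^2&=5(x^2-y^2)
\end{align*}
have odd determinant. They allow us to remove the factors $5$ two at a time, whatever
the signs of the entries. Hence $D\cong I_{d-\nu,\nu}$.

Multiplication by the quaternion $2+\mathbf{i}+\mathbf{j}+\mathbf{k}$ is an integral
substitution of determinant $49$ which multiplies the sum of four squares by $7$. As
$-7$ is a square in $\Z_2$, we obtain $I_{4,0}\cong I_{0,4}$. So
$I_{d-\nu,\nu}\cong S$ whenever $\nu\equiv s\pmod 4$.

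For the converse, call $w\in\Z_2^d$ characteristic for $T$ if
$\tp{w}Tx\equiv\tp{x}Tx\pmod 2$ for all $x\in\Z_2^d$. An equivalence preserves
characteristic vectors and their norms $\tp{w}Tw$. The characteristic vectors of
$I_{d-\nu,\nu}$ are those with all coordinates odd, and their norms are congruent to
$d-2\nu$ modulo $8$. Thus $I_{d-\nu,\nu}\cong S$ forces $d-2\nu\equiv d-2s\pmod 8$.
\end{proof}

\begin{Prop}\label{P:two}
We have
\[ P_2=\frac12\cdot\frac1{2^d}\sum_{\nu\equiv s\ (4)}\binom d\nu
=\frac18\Big(1+2^{1-d/2}\cos\frac{(r-s)\pi}4\Big). \]
\end{Prop}

\begin{proof}
The number $\nu$ has the binomial distribution, and independently of it, $f$ is even
with probability $1/2$. So the two lemmas give the first equality. By the binomial
theorem, it can be written as
\[ 8P_2=\sum_{z^4=1}z^{-s}\Big(\frac{1+z}2\Big)^d. \]
The terms $z=1$ and $z=-1$ contribute $1$ and $0$, and the terms $z=\pm i$ contribute
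$2^{-d/2}e^{\pm i\pi(d-2s)/4}$.
\end{proof}

\begin{Lem}\label{L:F2}
We have $N_2=\prod_{1\leq k<d/2}(1-2^{-2k})$.
\end{Lem}

\begin{proof}
Let $O_m$ be the isometry group of the dot product on $\F_2^m$, so that $O_1$ is trivial
and $O_d=O(S,\F_2)$. It fixes $\mathbf1=(1,\dots,1)$, the only vector with
$\mathbf1\cdot x=x\cdot x$ for all $x$. For $m\geq2$, the orbit of the basis vector $e_m$
therefore lies in
\[ \{x\in\F_2^m: x\cdot x=1,\ x\neq\mathbf1\}. \]
Given $x$ in this set, choose $j$ with $x_j=0$ and put $v=x+e_j$. Since $v\cdot v=0$, the
map $y\mapsto y+(y\cdot v)v$ is an isometry, and it sends $e_j$ to $x$. As $O_m$ contains
the permutation matrices, the orbit is the whole set. The stabilizer of $e_m$ is
$O_{m-1}$. Hence $\#O_m/\#O_{m-1}$ equals $2^{m-1}$ for even $m$ and $2^{m-1}-1$ for odd
$m$. Now multiply over $2\leq m\leq d$.
\end{proof}

\noindent{\bf Remarks:}
(i) Lemma \ref{L:signs} is a small part of the classification of $2$-adic forms
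\cite[Ch.~15]{CS2}, and the invariant modulo $8$ is the familiar one of
\cite[Ch.~V]{Se}. The order in Lemma \ref{L:F2} is also known \cite{M}. We have included
proofs so that nothing about lattices at the prime $2$ is quoted.
\vskip 5pt

(ii) The cosine in Proposition \ref{P:two} already occurs, for Lorentzian forms, in
\cite{RT1} and \cite[Corollary 1]{RT2}. Our contribution is its derivation through
Lemma \ref{L:diag}, which takes the place of the study of the orthogonal groups modulo
$4$ and $8$.
\vskip 10pt

\section{\bf Mass of Odd Unimodular Lattices}

All the terms of Proposition \ref{P:mass} are now known. We have $P_p=1$ for odd $p$.
The Euler factors in (B) and Lemma \ref{L:F2} multiply to give the values $\zeta(2k)$
and, for even $d$, the value $L(n,\chi)$ without its factor at $2$. Apart from the gamma
factors, what remains is $\tau(G)\cdot2\cdot2P_2=8P_2$, which is given by Proposition
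\ref{P:two}. This proves:

\begin{Thm}\label{T:uniform}
For all $r,s\geq0$ with $d=r+s\geq3$,
\[ \Mass(L_{r,s})=\Big(1+2^{1-d/2}\cos\frac{(r-s)\pi}4\Big)\cdot
\prod_{j=1}^d\frac{\Gamma(j/2)}{\pi^{j/2}}\cdot\prod_{1\leq k<d/2}\zeta(2k)\cdot\Lambda, \]
where $\Lambda=1$ if $d$ is odd, and $\Lambda=(1-\chi(2)2^{-n})L(n,\chi)$ if $d=2n$.
\end{Thm}

To put this in the form given in \cite{BG}, note that the gamma factor with $j=1$ equals
$1$, and that by the duplication formula
\begin{equation}\label{E:dup}
\frac{\Gamma(k)}{\pi^k}\cdot\frac{\Gamma(k+1/2)}{\pi^{k+1/2}}
=2\cdot\frac{(2k-1)!}{(2\pi)^{2k}}.
\end{equation}

\begin{Thm}\label{T:odd}
In odd rank $d=2n+1\geq 3$, we have
\[ \Mass(L_{r,s})=\lambda_2\cdot\prod_{k=1}^n\frac{(2k-1)!\,\zeta(2k)}{(2\pi)^{2k}}
\cdot\tau(G), \]
with $\tau(G)=2$ and
\[ \lambda_2=\begin{cases}
(2^n+1)/2, &\text{if $r-s\equiv\pm1\pmod 8$;}\\
(2^n-1)/2, &\text{if $r-s\equiv\pm3\pmod 8$.}\end{cases} \]
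\end{Thm}

\begin{proof}
The first factor in Theorem \ref{T:uniform} is $1+2^{-n}$ in the first case and
$1-2^{-n}$ in the second. Applying \eqref{E:dup} for $1\leq k\leq n$ produces a factor
$2^n$, and $2^n(1\pm2^{-n})=2\lambda_2$.
\end{proof}

\begin{Thm}\label{T:even}
In even rank $d=2n\geq 4$, we have
\[ \Mass(L_{r,s})=\lambda_2\cdot\frac{(n-1)!\,L(n,\chi)}{(2\pi)^n}\cdot
\prod_{k=1}^{n-1}\frac{(2k-1)!\,\zeta(2k)}{(2\pi)^{2k}}\cdot d_\chi^{\,n-1/2}\cdot\tau(G), \]
with $\tau(G)=2$ and with $d_\chi$ and $\lambda_2$ as follows:
\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}
\hline
r-s \bmod 8 & d_\chi & \lambda_2\\
\hline
\pm2 & 4 & 1/2\\
0 & 1 & (2^{n-1}+1)(2^n-1)/2\\
4 & 1 & (2^{n-1}-1)(2^n-1)/2\\
\hline
\end{array} \]
\end{Thm}

\begin{proof}
Apply \eqref{E:dup} for $1\leq k\leq n-1$, and write the last gamma factor as
$2^n(n-1)!/(2\pi)^n$. By Theorem \ref{T:uniform}, we have to check that
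\[ 2^{2n-1}\Big(1+2^{1-n}\cos\frac{(r-s)\pi}4\Big)\big(1-\chi(2)2^{-n}\big)
=2\lambda_2\,d_\chi^{\,n-1/2}. \]
In the first row, the cosine and $\chi(2)$ vanish, and both sides equal $2^{2n-1}$. In the
second and third rows, $\chi(2)=1$ and the cosine is $1$ and $-1$ respectively, so both
sides equal $(2^{n-1}\pm1)(2^n-1)$.
\end{proof}
\vskip 5pt

\noindent{\bf Comments:}
In a fixed odd rank, the mass is proportional to the binomial sum of Proposition
\ref{P:two}. For example, the masses $1/24$ and $1/8$ in signatures $(3,0)$ and $(2,1)$ are
in the ratio $\binom30:\binom31$. Likewise, the masses $1/1920$ and $1/1152$ in signatures
$(5,0)$ and $(3,2)$ are in the ratio of $\binom50+\binom54$ to $\binom52$. These values agree
with the tables of \cite{BG}. The two definite ones equal $1/(2^{d-1}d!)$, as they must,
since $\Z^d$ is alone in its genus in these ranks.
\vskip 10pt

\end{document}
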